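\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Mat}{\mathbb{R}^{d\times d}}
\newcommand{\Dev}{\mathbb{R}^{d\times d}_{\rm dev}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Wel}{W_{\rm el}}
\newcommand{\Wh}{W_{\rm h}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Qd}{\mathcal{Q}_{\rm dev}}
\newcommand{\SL}{{\rm SL}(d)}
\newcommand{\SO}{{\rm SO}(d)}
\newcommand{\GL}{{\rm GL}_+(d)}
\newcommand{\sym}{{\rm sym}}
\newcommand{\id}{{\rm id}}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\ds}{\,{\rm d}s}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\la}{\langle}
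\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Diss}{Diss}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[A short proof of the linearization of finite plasticity]
{A short proof that finite plasticity\\ converges to linearized plasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mielke and Stefanelli proved that energetic solutions of finite-strain
elastoplasticity with hardening converge, for small deformations, to the
solution of the linearized system. We give a short proof of this theorem.
The two evolutions are compared directly through a relative energy, which
is estimated by three elementary pointwise inequalities and one summation
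by parts.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to give a short proof of the fact that linearized
elastoplasticity is the small-deformation limit of quasistatic finite-strain
elastoplasticity. The result is due to {\sc Mielke \& Stefanelli} \cite{MS}.

Its static ancestor is the derivation of linearized elasticity by
{\sc Dal Maso, Negri, \& Percivale} \cite{DNP}, which rests on the rigidity
estimate of {\sc Friesecke, James, \& M\"uller} \cite{FJM}; see also
\cite{ADD}. The evolutionary theorem of \cite{MS} has been carried over to
plates by {\sc Davoli} \cite{Davoli} and to regularized models by
{\sc Grandi \& Stefanelli} \cite{GS} and {\sc Scala \& Stefanelli}
\cite{SS}. All proofs known to us follow the theory of evolutionary
$\Gamma$-convergence of \cite{MRS}. In \cite{MS} this means proving
$\Gamma$-convergence of the dissipation distances, integrating it by a
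lower-semicontinuity theorem for Young measures, and building a mutual
recovery sequence, whose analysis is the longest part of the argument and
involves three families of exceptional sets. A generalized Helly theorem then
provides a limit, which is identified by an upper and a lower energy estimate.

Some notation is needed to describe our route. The deformation is
$\id+\eps u$, the plastic strain is $P=I+\eps z\in\SL$, and the elastic strain
is $(I+\eps\nabla u)P^{-1}$. We write $q=(u,z)$ for the state, $\cW_\eps$ for
the rescaled stored energy, and $\cW_0(q)=\frac12\cB(q,q)$ for its quadratic
limit. The proof is based on three observations.

First, there is no need to follow the elastic strain. We expand the
\emph{total} energy density once, in the variables $(\nabla u,z)$, and use the
expansion on the single set where $|(\nabla u,z)|\le\eps^{-2/3}$. The
complement has measure $o(\eps)$, and there our competitors leave the plastic
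strain unchanged. This makes the linearization of the stability condition
a computation of a few lines.

Secondly, all that is needed from below on the dissipation distance $D$ is
\[
 \xi:(\hat P-P)\le D(P,\hat P)+c\big(|P-I|+|\hat P-I|\big)^2
\]
for bounded stresses $\xi$ in the elastic domain. Being linear in $\hat P-P$,
this inequality can simply be integrated.

Thirdly, no limit trajectory has to be constructed, because the linearized
solution $q_0$ is already at hand. We show directly that the
\emph{relative energy}
\[
 \cW_\eps(q_\eps)-\cB(q_0,q_\eps)+\cW_0(q_0)
\]
tends to zero at every time. Thus Young measures, Helly's theorem, the
$\Gamma$-convergence of the dissipation, and the lower energy estimate all
drop out. Besides textbook facts such as Korn's inequality, we quote only the
rigidity estimate and the well-posedness of the linear problem, both of which
are also used in \cite{MS}.

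Several ingredients are borrowed. The coercivity estimate is that of
\cite{DNP,MS}. From \cite{MS} we also take the idea of varying the deformation
by composition and the plastic strain by an exponential factor, and that of
separating small from large strains; our competitor is a simplified version
of their mutual recovery sequence. The estimate that makes composition
admissible is due to {\sc Ball} \cite{Ball}. Cutting off at a power of the
small parameter goes back to \cite{FJM} and is combined with Ball's condition
by {\sc Mora \& Scardia} \cite{MoS}. Relative energies are classical
\cite{Dafermos}, and our use of them imitates the uniqueness proof of
linearized plasticity \cite{HR}. Riemann sums with well-chosen sample points
are familiar in quasistatic evolution from \cite{DFT}.

\section{Problem setup and results}\label{sec:setup}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded connected Lipschitz domain and
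let $\Gamma\subset\partial\Omega$ be relatively open with
$\mathcal H^{d-1}(\Gamma)>0$. Denote by $\Dev$ the symmetric trace-free
matrices and set
\begin{gather*}
 \cU:=\{u\in H^1(\Omega;\R^d)\mid u=0\text{ on }\Gamma\},\\
 \cQ:=\cU\times L^2(\Omega;\Mat),\qquad \Qd:=\cU\times L^2(\Omega;\Dev).
\end{gather*}
We take for granted that smooth displacements are dense:
\begin{equation}\label{dense}
 \cV:=\{v\in C_c^\infty(\R^d;\R^d)\mid v=0\text{ on }\Gamma\}
 \ \text{ is dense in }\cU .
\end{equation}
This is true if $\Gamma=\partial\Omega$ or if $\Gamma$ has Lipschitz boundary
in $\partial\Omega$, cf.\ \cite{ADD}. Density of smooth variations is used in
the proof of \cite{MS} without being listed as a hypothesis. It is no
restriction: for every $\Gamma$ violating \eqref{dense} the convergence theorem
is false, see Subsection~\ref{sec:dense}.

We write $|A|$ for the Euclidean norm and
$|A|_{\mathbb T}^2:=\frac12A:\mathbb TA$. Let $\C$ and $\Hb$ be symmetric
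positive semidefinite $4$-tensors and let $c_1,\dots,c_5>0$. The elastic density
$\Wel:\Mat\to[0,\infty]$ satisfies, for all $F\in\GL$ and $S\in\SO$,
\begin{subequations}\label{Wel}
\begin{align}
 &\Wel\in C^1(\GL),\qquad \Wel=\infty\ \text{ outside }\GL,\label{smooth}\\
 &\Wel(SF)=\Wel(F),\label{frame}\\
 &\Wel(F)\ge c_1\dist^2(F,\SO),\label{nondeg}\\
 &|F^\top\partial_F\Wel(F)|\le c_2(\Wel(F)+1),\label{mandel}\\
 &\Wel(I+A)=|A|_\C^2+o(|A|^2)\quad\text{as }A\to0.\label{taylorel}
\end{align}
\end{subequations}
The hardening density $\Wh:\Mat\to[0,\infty]$ is a Borel function with
\begin{subequations}\label{Wh}
\begin{align}
 &\Wh=\infty\ \text{ outside a compact set }K\subset\SL,\label{compact}\\
 &\Wh(I+A)=|A|_\Hb^2+o(|A|^2)\quad\text{as }A\to0,\ I+A\in\SL,\label{taylorh}\\
 &\Wh(I+A)\ge c_3|A|^2\quad\text{for all }A.\label{coerch}
\end{align}
\end{subequations}
These conditions follow from those of \cite{MS}, where $\Wh$ is also Lipschitz
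continuous on $K$ and the remainders are $o(|A|_\C^2)$ and $o(|A|_\Hb^2)$. (Read
literally, the former remainder would conflict with \eqref{nondeg} for
antisymmetric $A$, so \eqref{taylorel} is the appropriate form.)

Let us record what they imply for $\C$ and $\Hb$. Expanding $\Wel(e^{sA})=0$
for antisymmetric $A$ gives $|A|_\C=0$, hence $\C A=0$. Expanding \eqref{nondeg}
along $I+sA$ gives $|A|_\C^2\ge c_1|A|^2$ for symmetric $A$, and expanding
\eqref{coerch} along $e^{sA}$ gives $|A|_\Hb^2\ge c_3|A|^2$ for trace-free $A$.
Therefore the quadratic form $f_0(X,Z):=|X-Z|_\C^2+|Z|_\Hb^2$ satisfies
\begin{equation}\label{posdef}
 |X^\sym|^2+|Z|^2\le c\big(f_0(X,Z)+|\tr Z|^2\big).
\end{equation}

The dissipation potential $R:\Mat\to[0,\infty]$ is convex and positively
$1$-homogeneous, with
\begin{equation}\label{R}
 c_4|A|\le R(A)\le c_5|A|\ \text{ on }\Dev,\qquad R=\infty\ \text{ elsewhere}.
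\end{equation}
The associated dissipation distance is
\[
 D(P,\hat P):=\inf\Big\{\int_0^1R(\dot\Pi\,\Pi^{-1})\ds\ \Big|\
 \Pi\in C^1([0,1];{\rm GL}(d)),\ \Pi(0)=P,\ \Pi(1)=\hat P\Big\}.
\]
For $q=(u,z)\in\cQ$ and $\eps>0$ we define
\begin{align*}
 \cW_\eps(q)&:=\frac1{\eps^2}\int_\Omega
 \Big(\Wel\big((I+\eps\nabla u)(I+\eps z)^{-1}\big)+\Wh(I+\eps z)\Big)\dx,\\
 \cD_\eps(z,\hat z)&:=\frac1\eps\int_\Omega D(I+\eps z,I+\eps\hat z)\dx,
\end{align*}
the first integrand being $\infty$ where $I+\eps z\notin K$. The linearized
counterparts are
\[
 \cW_0(q):=\int_\Omega f_0(\nabla u,z)\dx,\qquad
 \cD_0(z,\hat z):=\cR(\hat z-z):=\int_\Omega R(\hat z-z)\dx .
\]
Given a loading
\begin{equation}\label{load}
 \ell\in W^{1,1}(0,T;\cU'),
\end{equation}
we put $\cE_\eps(t,q):=\cW_\eps(q)-\la\ell(t),u\ra$ for $\eps\ge0$. The stable
set $\cS_\eps(t)$ consists of those $q\in\cQ$ of finite energy for which
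\begin{equation}\label{stab}
 \cE_\eps(t,q)\le\cE_\eps(t,\hat q)+\cD_\eps(z,\hat z)
 \qquad\text{for all }\hat q=(\hat u,\hat z)\in\cQ .
\end{equation}
The total dissipation $\Diss_\eps(z;[0,t])$ is the supremum of
$\sum_i\cD_\eps(z(t_{i-1}),z(t_i))$ over all partitions of $[0,t]$. The initial
data are required to satisfy
\begin{equation}\label{init}
 \cS_\eps(0)\ni q_\eps^0\wto q_0^0\ \text{ in }\cQ,\qquad q^0_0\in\Qd,\qquad
 \cE_\eps(0,q_\eps^0)\to\cE_0(0,q_0^0).
\end{equation}

\begin{definition}[Energetic solutions \cite{MT}]
Let $\eps\ge0$. A map $q_\eps=(u_\eps,z_\eps):[0,T]\to\cQ$ with
$q_\eps(0)=q_\eps^0$ is an \emph{energetic solution} if
$\la\dot\ell,u_\eps\ra$ is integrable and, for every $t\in[0,T]$, one has
$q_\eps(t)\in\cS_\eps(t)$ and
\begin{equation}\label{balance}
 \cE_\eps(t,q_\eps(t))+\Diss_\eps(z_\eps;[0,t])
 =\cE_\eps(0,q_\eps^0)-\int_0^t\la\dot\ell,u_\eps\ra\ds .
\end{equation}
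We speak of \emph{finite-plasticity solutions} if $\eps>0$ and of
\emph{linearized-plasticity solutions} if $\eps=0$.
\end{definition}

By \eqref{posdef} and Korn's inequality, $\cW_0$ is coercive on the Hilbert
space $\Qd$. The classical theory of quadratic rate-independent systems
\cite[Sec.~3.5]{MR} (see also \cite{HR}) therefore gives the following:
\emph{if $q_0^0\in\cS_0(0)\cap\Qd$, there is exactly one linearized-plasticity
solution, and it belongs to $W^{1,1}(0,T;\Qd)$.}

We can now state the main theorem of \cite{MS}.

\begin{theorem}[Convergence to linearized plasticity]\label{main}
Assume \eqref{dense}--\eqref{Wh}, \eqref{R}, \eqref{load}, and \eqref{init},
and let $q_\eps$ be finite-plasticity solutions. Then, for every $t\in[0,T]$,
\[
 q_\eps(t)\wto q_0(t)\quad\text{weakly in }\cQ\ \text{ as }\eps\to0,
\]
where $q_0$ is the unique linearized-plasticity solution.
\end{theorem}

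As in \cite{MS}, the existence of $q_\eps$ is a hypothesis. The second theorem
of \cite{MS} avoids it by discretizing time, and our proof covers that theorem
too. Take partitions $0=t_\eps^0<\dots<t_\eps^{N_\eps}=T$ of fineness
$\tau_\eps\to0$ and tolerances $0<\alpha_\eps\to0$. Starting from $q^0_\eps$,
choose $q_\eps^i\in\cQ$ successively such that
\begin{equation}\label{AIP}
 \cE_\eps(t_\eps^i,q_\eps^i)+\cD_\eps(z_\eps^{i-1},z_\eps^i)
 \le(t_\eps^i-t_\eps^{i-1})\alpha_\eps
 +\inf_{q\in\cQ}\big(\cE_\eps(t_\eps^i,q)+\cD_\eps(z_\eps^{i-1},z)\big).
\end{equation}

\begin{theorem}[Approximate incremental minimizers]\label{main2}
The conclusion of Theorem~\emph{\ref{main}} also holds when $q_\eps$ is the
right-continuous piecewise constant interpolant of the states $q^i_\eps$.
\end{theorem}

\section{Proofs}

Subsection \ref{sec:coerc} recalls coercivity. Subsection \ref{sec:lower}
contains the lower bounds for energy and dissipation, and Subsection
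\ref{sec:stab} linearizes the stability condition. The relative energy is
estimated in Subsection \ref{sec:main}.

Throughout, $\eps$ is small, $c$ denotes constants independent of $\eps$, and
$o(1)$ refers to $\eps\to0$. The symbols $(\cdot,\cdot)$ and $\|\cdot\|$ stand
for the scalar product and norm of $L^2(\Omega)$. We let $\cB$ be the symmetric
bilinear form on $\cQ$ with $\cB(q,q)=2\cW_0(q)$. A family of states
$q_\eps\in\cQ$ has \emph{bounded energy} if $\cW_\eps(q_\eps)\le c$.

\subsection{Energy coercivity}\label{sec:coerc}

The rigidity estimate \cite[Thm.~3.1]{FJM} states that for every
$\varphi\in H^1(\Omega;\R^d)$ there is $S\in\SO$ with
\begin{equation}\label{rigid}
 \|\nabla\varphi-S\|\le c(\Omega)\,\|\dist(\nabla\varphi,\SO)\| .
\end{equation}
For completeness we include the known deduction of coercivity \cite{DNP,MS}.

\begin{lemma}[Coercivity]\label{coerc}
For all $q\in\cQ$ we have $\|q\|_\cQ^2\le c\,\cW_\eps(q)$.
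\end{lemma}

\begin{proof}
Let $\cW_\eps(q)<\infty$, $\varphi=\id+\eps u$, $P=I+\eps z\in K$, and
$F=\nabla\varphi P^{-1}$. The bound on $z$ is \eqref{coerch}. Since
$\nabla\varphi-S=(F-S)P+\eps Sz$ for every $S\in\SO$ and $K$ is bounded,
\eqref{nondeg} and \eqref{rigid} provide a rotation $S$ with
$\|\nabla\varphi-S\|^2\le c\eps^2\cW_\eps(q)$. It remains to show that
$|I-S|\le c\|\nabla\varphi-S\|$.

Let $\bar x$ be the barycenter of $\Gamma$. The Poincar\'e and trace
inequalities for $\varphi-Sx$ give
$\|(I-S)(x-\bar x)\|_{L^2(\Gamma)}\le c\|\nabla\varphi-S\|$. Now $I-S$ lies in
the closed cone of matrices whose two largest singular values coincide. A
nonzero element $A$ of this cone has rank at least two, so $A(x-\bar x)$ cannot
vanish on $\Gamma$. By compactness, $|A|\le c\|A(x-\bar x)\|_{L^2(\Gamma)}$ on
the cone.
\end{proof}

\subsection{Lower bounds}\label{sec:lower}

Write $\cW_\eps(q)=\int_\Omega f_\eps(\nabla u,z)\dx$, where
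\[
 f_\eps(Y):=\eps^{-2}\Big(\Wel\big((I+\eps X)(I+\eps Z)^{-1}\big)
 +\Wh(I+\eps Z)\Big),\qquad Y=(X,Z).
\]
As $(I+\eps X)(I+\eps Z)^{-1}=I+\eps(X-Z)+O(|\eps Y|^2)$ for small $\eps Y$, the
expansions \eqref{taylorel} and \eqref{taylorh} yield numbers
$\omega_\eps\to0$ such that
\begin{equation}\label{taylor}
 |f_\eps(Y)-f_0(Y)|\le\omega_\eps|Y|^2
 \qquad\text{if }|Y|\le2\eps^{-2/3}\text{ and }\det(I+\eps Z)=1 .
\end{equation}
Given states $q_\eps$ of bounded energy, we set $Y_\eps:=(\nabla u_\eps,z_\eps)$
and
\[
 G_\eps:=\{x\in\Omega\mid|Y_\eps(x)|\le\eps^{-2/3}\},
\]
and denote by $\chi_\eps$ the characteristic function of $G_\eps$. By
Lemma~\ref{coerc} and Chebyshev's inequality,
\begin{equation}\label{small}
 \|Y_\eps\|\le c,\qquad|\Omega\setminus G_\eps|\le c\eps^{4/3}.
\end{equation}

\begin{lemma}[Lower bound for the energy]\label{energy}
If the states $q_\eps$ have bounded energy and $q_\eps\wto q=(u,z)$, then
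$\tr z=0$ and $\cW_0(q)\le\liminf_{\eps\to0}\cW_\eps(q_\eps)$.
\end{lemma}

\begin{proof}
By \eqref{small}, $\chi_\eps Y_\eps\wto(\nabla u,z)$ in $L^2$. By
\eqref{taylor},
\[
 \cW_\eps(q_\eps)\ge\int_{G_\eps}f_\eps(Y_\eps)\dx
 =\int_\Omega f_0(\chi_\eps Y_\eps)\dx+o(1),
\]
and $f_0$ is convex. Finally, $\det(I+\eps z_\eps)=1$ implies
$|\tr z_\eps|\le c\eps|z_\eps|^2\le c\eps^{1/3}|z_\eps|$ on $G_\eps$, so that
$\chi_\eps\tr z_\eps\to0$ in $L^2$.
\end{proof}

The elastic domain is $\partial R(0)=\{\xi\in\Mat\mid\xi:A\le R(A)\text{ for
all }A\}$. It contains $0$.

\begin{lemma}[Lower bound for the dissipation]\label{diss}
Let $\xi\in L^2(\Omega;\Mat)$ take values in $\partial R(0)$, and let $z_\eps$
and $\hat z_\eps$ be bounded in $L^2$. Then
\[
 (\xi,\hat z_\eps-z_\eps)\le\cD_\eps(z_\eps,\hat z_\eps)+o(1).
\]
\end{lemma}

\begin{proof}
We claim that for every $k>0$ there is $C_k$ such that, for all
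$\eta\in\partial R(0)$ with $|\eta|\le k$ and all $P,\hat P\in\Mat$,
\begin{equation}\label{calib}
 \eta:(\hat P-P)\le D(P,\hat P)+C_kr^2,\qquad r:=|P-I|+|\hat P-I|.
\end{equation}
The left-hand side is at most $kr$. We may thus assume $r\le1$, and need only
consider paths $\Pi$ from $P$ to $\hat P$ with $\int_0^1R(M)\ds\le kr$, where
$M:=\dot\Pi\,\Pi^{-1}$. For these, $\int_0^1|M|\ds\le kr/c_4$. Since
$\dot\Pi=M+M(\Pi-I)$, Gronwall's lemma gives $|\Pi-I|\le C_k'r$ on $[0,1]$.
Hence
\[
 \eta:(\hat P-P)=\int_0^1\eta:M\ds+\int_0^1\eta:M(\Pi-I)\ds
 \le\int_0^1R(M)\ds+C_kr^2,
\]
which proves \eqref{calib}. Now take $\eta=\xi1_{\{|\xi|\le k\}}$,
$P=I+\eps z_\eps$, and $\hat P=I+\eps\hat z_\eps$, divide by $\eps$, and
integrate:
\[
 (\xi,\hat z_\eps-z_\eps)\le\cD_\eps(z_\eps,\hat z_\eps)+cC_k\eps
 +c\|\xi1_{\{|\xi|>k\}}\| .
\]
Let first $\eps\to0$ and then $k\to\infty$.
\end{proof}

\subsection{Linearized stability}\label{sec:stab}

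Because $\cW_0(q+p)=\cW_0(q)+\cB(q,p)+\cW_0(p)$ and $\cR$ is $1$-homogeneous, a
state $q$ belongs to $\cS_0(t)$ if and only if
\begin{equation}\label{linstab}
 \cB(q,p)\ge\la\ell(t),v\ra-\cR(\zeta)\qquad\text{for all }p=(v,\zeta)\in\Qd .
\end{equation}
Stable states of the nonlinear problem satisfy this inequality asymptotically.

\begin{lemma}[Linearized stability]\label{stable}
Let $t_\eps\in[0,T]$ and let the states $q_\eps\in\cS_\eps(t_\eps)$ have bounded
energy. Then, for every $p=(v,\zeta)\in\Qd$,
\begin{equation}\label{asstab}
 \cB(q_\eps,p)\ge\la\ell(t_\eps),v\ra-\cR(\zeta)-o(1).
\end{equation}
\end{lemma}

\begin{proof}
Both sides are Lipschitz continuous in $p\in\Qd$, uniformly in $\eps$. By
\eqref{dense} we may therefore assume that $v\in\cV$ and $\zeta\in L^\infty$.
With $\varphi_\eps:=\id+\eps u_\eps$, define $\hat q_\eps\in\cQ$ by
\[
 \hat u_\eps:=u_\eps+v\circ\varphi_\eps,\qquad
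 I+\eps\hat z_\eps:=e^{\eps\chi_\eps\zeta}(I+\eps z_\eps).
\]
Indeed $\hat u_\eps=0$ on $\Gamma$, as $\varphi_\eps=\id$ there. The paths
$s\mapsto e^{s\eps\chi_\eps\zeta}(I+\eps z_\eps)$ show that
$\cD_\eps(z_\eps,\hat z_\eps)\le\cR(\zeta)$. For
$\hat Y_\eps:=(\nabla\hat u_\eps,\hat z_\eps)$ we have
\[
 \hat Y_\eps-Y_\eps=\Big(\nabla v(\varphi_\eps)(I+\eps\nabla u_\eps),\
 \eps^{-1}(e^{\eps\chi_\eps\zeta}-I)(I+\eps z_\eps)\Big).
\]
This difference is uniformly bounded on $G_\eps$, and it deviates from
$(\nabla v,\chi_\eps\zeta)$ by at most $c\eps(1+|u_\eps|+|Y_\eps|)$ on $\Omega$.
In particular, $\hat q_\eps-q_\eps\to p$ in $\cQ$ and
$\chi_\eps(\hat Y_\eps-Y_\eps)\to(\nabla v,\zeta)$ in $L^2$, both strongly.

On $G_\eps$, estimate \eqref{taylor} applies to both $Y_\eps$ and
$\hat Y_\eps$. Expanding the square, we get
\begin{align*}
 \int_{G_\eps}\big(f_\eps(\hat Y_\eps)-f_\eps(Y_\eps)\big)\dx
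 &=\int_{G_\eps}\big(f_0(\hat Y_\eps)-f_0(Y_\eps)\big)\dx+o(1)\\
 &=\cB(q_\eps,p)+\cW_0(p)+o(1).
\end{align*}
Outside $G_\eps$ the plastic strain is unchanged, and the elastic strain is
multiplied from the left by $I+\eps\nabla v(\varphi_\eps)$. Lemma~\ref{left} and
\eqref{small} give
\[
 \int_{\Omega\setminus G_\eps}\big(f_\eps(\hat Y_\eps)-f_\eps(Y_\eps)\big)\dx
 \le c\eps\big(\cW_\eps(q_\eps)+\eps^{-2}|\Omega\setminus G_\eps|\big)
 \le c\eps^{1/3}.
\]
Inserting $\hat q_\eps$ into \eqref{stab}, we conclude that
\[
 \liminf_{\eps\to0}\big(\cB(q_\eps,p)-\la\ell(t_\eps),v\ra+\cR(\zeta)\big)
 \ge-\cW_0(p).
\]
Replace $p$ by $hp$, divide by $h$, and let $h\downarrow0$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{sec:main}\mbox{}

\emph{Step 1: A priori bound.} Put $m_\eps:=\sup_t\|q_\eps(t)\|_\cQ$. This is
finite by \eqref{balance}, the integrability of $\la\dot\ell,u_\eps\ra$, and
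Lemma~\ref{coerc}. Using \eqref{balance} once more, we find
$m_\eps^2\le c\sup_t\cW_\eps(q_\eps(t))\le c(1+m_\eps)$. So $q_\eps(t)$ and
$\cW_\eps(q_\eps(t))$ are bounded uniformly in $\eps$ and $t$.

\smallskip
\emph{Step 2: The relative energy.} Lemma~\ref{stable} with $t_\eps=0$ shows
that $q_0^0$ satisfies \eqref{linstab}. Hence the linearized-plasticity solution
$q_0\in W^{1,1}(0,T;\Qd)$ exists. Let $\xi:=\C(\nabla u_0-z_0)-\Hb z_0$.
Testing \eqref{linstab} for $q_0(t)$ with $(\pm v,0)$ and with $(0,\zeta)$, we
obtain
\begin{equation}\label{force}
 \cB(q_0(t),p)=\la\ell(t),v\ra-(\xi(t),\zeta)
 \qquad\text{for all }p=(v,\zeta)\in\cQ,
\end{equation}
and $\xi(t)\in\partial R(0)$ almost everywhere in $\Omega$. Define
\begin{align*}
 \rho_\eps(t)&:=\cW_\eps(q_\eps(t))-\cB(q_0(t),q_\eps(t))+\cW_0(q_0(t))\\
 &\phantom{:}=\cE_\eps(t,q_\eps(t))+(\xi(t),z_\eps(t))+\cW_0(q_0(t)),
\end{align*}
where the second line comes from \eqref{force}. By \eqref{init},
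$\rho_\eps(0)\to0$.

\smallskip
\emph{Step 3: Summation by parts.} We show that
\begin{equation}\label{goal}
 \limsup_{\eps\to0}\rho_\eps(t)\le0\qquad\text{for every }t\in(0,T].
\end{equation}
Fix $N\in\mathbb N$, let $\tau=t/N$, $t_i=i\tau$, $J_i=[t_{i-1},t_i]$, and write
$\Delta_ig:=g(t_i)-g(t_{i-1})$. For $i=1,\dots,N$ choose a point $s_i\in J_i$,
depending on $\eps$, such that
\begin{equation}\label{sample}
 \la\Delta_i\ell,u_\eps(s_i)\ra\le\la\Delta_i\ell,u_\eps(s)\ra+\eps
 \qquad\text{for all }s\in J_i .
\end{equation}
With $s_0:=0$ and $s_{N+1}:=t$ we have
\[
 (\xi,z_\eps)\Big|_0^t
 =\sum_{i=0}^N\big(\xi(t_i),z_\eps(s_{i+1})-z_\eps(s_i)\big)
 +\sum_{i=1}^N\big(\Delta_i\xi,z_\eps(s_i)\big).
\]
By Lemma~\ref{diss}, the first sum is at most $\Diss_\eps(z_\eps;[0,t])+o(1)$.
For the second we use \eqref{force} and then Lemma~\ref{stable} with
$p=\Delta_iq_0$:
\begin{align*}
 \big(\Delta_i\xi,z_\eps(s_i)\big)
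 &=\la\Delta_i\ell,u_\eps(s_i)\ra-\cB(q_\eps(s_i),\Delta_iq_0)\\
 &\le\la\Delta_i\ell,u_\eps(s_i)\ra-\la\ell(s_i),\Delta_iu_0\ra
 +\cR(\Delta_iz_0)+o(1).
\end{align*}
The other two terms of $\rho_\eps$ are controlled by the energy balances of
$q_\eps$ and $q_0$:
\begin{align*}
 \cE_\eps(\cdot,q_\eps)\Big|_0^t&\le-\Diss_\eps(z_\eps;[0,t])
 -\int_0^t\la\dot\ell,u_\eps\ra\ds,\\
 \cW_0(q_0)\Big|_0^t&\le-\sum_{i=1}^N\cR(\Delta_iz_0)
 +\int_0^t\la\ell,\dot u_0\ra\ds .
\end{align*}
When we add up, all dissipation terms cancel and we are left with
\begin{align*}
 \rho_\eps(t)&\le\sum_{i=1}^N\int_{J_i}
 \Big(\la\tau^{-1}\Delta_i\ell,u_\eps(s_i)\ra-\la\dot\ell(s),u_\eps(s)\ra\Big)\ds\\
 &\quad+\sum_{i=1}^N\int_{J_i}\la\ell(s)-\ell(s_i),\dot u_0(s)\ra\ds+o(1).
\end{align*}
By \eqref{sample} and Step 1, the first integrand is at most
$\eps/\tau+c\|\tau^{-1}\Delta_i\ell-\dot\ell(s)\|_{\cU'}$. Thus, with $c$
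independent of $N$,
\[
 \limsup_{\eps\to0}\rho_\eps(t)\le
 c\sum_{i=1}^N\int_{J_i}\|\tau^{-1}\Delta_i\ell-\dot\ell\|_{\cU'}\ds
 +c\max_{|s-s'|\le\tau}\|\ell(s)-\ell(s')\|_{\cU'} .
\]
Both terms vanish as $N\to\infty$, because $\tau^{-1}\Delta_i\ell$ is the mean
of $\dot\ell\in L^1(0,T;\cU')$ over $J_i$ and $\ell$ is uniformly continuous.
This proves \eqref{goal}.

\smallskip
\emph{Step 4: Conclusion.} Fix $t$ and let $q_*=(u_*,z_*)$ be the weak limit of
$q_\eps(t)$ along some sequence $\eps\to0$. By Lemma~\ref{energy} and
\eqref{goal}, $\tr z_*=0$ and
\[
 \cW_0(q_*-q_0(t))=\cW_0(q_*)-\cB(q_0(t),q_*)+\cW_0(q_0(t))
 \le\limsup_{\eps\to0}\rho_\eps(t)\le0 .
\]
Then \eqref{posdef} and Korn's inequality give $q_*=q_0(t)$. As $q_\eps(t)$ is
bounded, the theorem is proved.\qed

\medskip
The refined convergences of \cite{MS} follow as well.

\begin{corollary}[Improved convergences]
In the situation of Theorem~\emph{\ref{main}}, for all $t\in[0,T]$ and
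$1\le\gamma<2$,
\begin{gather*}
 \cW_\eps(q_\eps(t))\to\cW_0(q_0(t)),\qquad
 \Diss_\eps(z_\eps;[0,t])\to\Diss_0(z_0;[0,t]),\\
 q_\eps(t)\to q_0(t)\quad\text{strongly in }
 W^{1,\gamma}(\Omega;\R^d)\times L^2(\Omega;\Mat).
\end{gather*}
\end{corollary}

\begin{proof}
The energies converge by \eqref{goal} and Lemma~\ref{energy}, and then so do the
dissipations, by \eqref{balance} and dominated convergence. At time $t$ we have
$\chi_\eps Y_\eps\wto Y_0:=(\nabla u_0,z_0)$, so \eqref{taylor} gives
\[
 \int_\Omega f_0(\chi_\eps Y_\eps-Y_0)\dx
 +\int_{\Omega\setminus G_\eps}f_\eps(Y_\eps)\dx
 =\cW_\eps(q_\eps)-\cW_0(q_0)+o(1)\to0 .
\]
Recall that $\chi_\eps\tr z_\eps\to0$ in $L^2$. By \eqref{posdef} and
\eqref{coerch}, $z_\eps\to z_0$ and
$\chi_\eps\nabla u_\eps^\sym\to\nabla u_0^\sym$ in $L^2$. Moreover,
$(1-\chi_\eps)\nabla u_\eps\to0$ in $L^\gamma$ by \eqref{small}. Korn's
inequality in $W^{1,\gamma}$, $1<\gamma<2$, ends the proof.
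\end{proof}

\subsection{Proof of Theorem \ref{main2}}

The proof of Theorem \ref{main} uses only the inequality $\le$ in
\eqref{balance}, and it uses \eqref{stab} only for competitors that are bounded
in $\cQ$. In both places an error $o(1)$, uniform in time, is harmless. It
suffices to check these two weaker properties for the interpolant $q_\eps$.

Test \eqref{AIP} with $q_\eps^{i-1}$ and sum over $i$. Since $\cD_\eps$
satisfies the triangle inequality, this yields $\le$ in \eqref{balance} up to
the error $T\alpha_\eps$. Next, \eqref{AIP} and the triangle inequality show
that $q_\eps^i$ satisfies \eqref{stab} at time $t_\eps^i$ up to the error
$\tau_\eps\alpha_\eps$. Replacing $t_\eps^i$ by $t\in[t_\eps^i,t_\eps^{i+1})$
adds at most $\|\ell(t)-\ell(t_\eps^i)\|_{\cU'}\|\hat u-u_\eps^i\|_\cU$, which
tends to zero uniformly for bounded competitors.\qed

\section{Appendix}

\subsection{Estimate on left multiplication}

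The following estimate, used in Lemma~\ref{stable}, is due to Ball \cite{Ball}.

\begin{lemma}\label{left}
For $F\in\GL$ and $|A|\le1/2$,
\[
 \Wel((I+A)F)-\Wel(F)\le c|A|\,(\Wel(F)+1).
\]
\end{lemma}

\begin{proof}
By \eqref{frame}, the matrix $\Sigma(F):=\partial_F\Wel(F)F^\top$ is symmetric.
It is similar to $F^\top\partial_F\Wel(F)$, so
$|\Sigma(F)|^2=\tr(\Sigma(F)^2)\le|F^\top\partial_F\Wel(F)|^2$. For
$g(s):=\Wel((I+sA)F)+1$, $s\in[0,1]$, condition \eqref{mandel} now gives
\[
 g'(s)=\Sigma((I+sA)F):A(I+sA)^{-1}\le2c_2|A|\,g(s).
\]
Hence $g(1)\le e^{2c_2|A|}g(0)$.
\end{proof}

\subsection{Necessity of the density condition}\label{sec:dense}

This subsection is not needed for the proofs. It shows that whenever
\eqref{dense} fails, there are data satisfying all other hypotheses for which
the conclusion of Theorem~\ref{main} is false.

Take $\Wel(F)=|F^\top F-I|^2+|F^\top F-I|^{2d}$ on $\GL$, which satisfies
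\eqref{Wel}, and any admissible $\Wh$ and $R$. If $\cW_\eps(u,z)<\infty$, then
$u\in W^{1,4d}$, so $u$ extends to a compactly supported continuous Sobolev map
on $\R^d$ vanishing on $\overline\Gamma$. Replacing each component $w$ by
${\rm sign}(w)(|w|-\delta)^+$ and mollifying, we see that $u$ lies in the
closure of $\cV$. Choose $\ell_1\in\cU'\setminus\{0\}$ vanishing on $\cV$, and
let $\ell(t)=t\ell_1$. The load then does no work on states of finite energy, so
$q_\eps\equiv0$ is a finite-plasticity solution for every $\eps>0$. But $q=0$
violates \eqref{linstab} for $t>0$.

Such sets $\Gamma$ do exist. Let $(x_j)$ be dense in $\partial\Omega$. Points
have zero capacity, so there are functions $\eta_j\ge0$, equal to $1$ on open
balls $B_j\ni x_j$, with $\sum_j\|\eta_j\|_{H^1(\R^d)}$ as small as we please.
For $\Gamma=\partial\Omega\cap\bigcup_jB_j$, every element of $\cV$ vanishes on
all of $\partial\Omega$, whereas $(1-\sum_j\eta_j)^+e_1\in\cU$ has nonzero
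trace.

\end{document}
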